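\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem*{theorem}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{On the boundary entries of random Young tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a uniform standard Young tableau of a large and arbitrary shape. We determine the joint limit laws of the entries of $T$ near a corner. After a scaling given by a harmonic sum of hook lengths, these entries converge as soon as the boundary of the shape converges locally. The limit is a determinantal process built on a quotient of two Weierstrass products, and it characterizes the limiting boundary. Distant corners are asymptotically independent. We deduce that the critical exponent at a corner depends only on the two tangents of the macroscopic shape, which answers a universality question of Banderier, Marchal and Wallner, whereas the limit law is not universal. For triangles of irrational slope, the last entry of the first row is governed by an infinite Beta product which does not reduce to finitely many Gamma factors.
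\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $\lambda=\{(i,j):\, i\ge 1,\ 1\le j\le\lambda_i\}$ be a Young diagram with $N$ cells, and let $T$ be chosen uniformly among the standard tableaux of shape $\lambda$, that is, among the bijections $\lambda\to\{1,\dots,N\}$ which increase along rows and columns. Write $h(c)$ for the hook length of a cell $c$. We call $c$ a corner if $h(c)=1$, and a rim cell if it is the last cell of its diagonal. The largest entries of $T$ lie near the corners, and we are interested in the random variables
$$R(c)\;=\;N+1-T(c)$$
when $N$ is large and $h(c)$ stays bounded.

The limit surface of $T$, and its local behaviour in the bulk, are known for large families of shapes - see \cite{PR,BBFM} and the references therein. These results do not give the order of magnitude of $R(c)$ when it is $o(N)$. For the staircase $(n-1,\dots,2,1)$, which encodes sorting networks, this order is $n$ in the interior of the hypotenuse. The joint limit law was obtained there by Angel, Dauvergne, Holroyd and Vir\'ag \cite{ADHV} and by Gorin and Rahman \cite{GR}, and the latter identified it with the hard edge of the antisymmetric GUE. Near the two ends of the staircase the order is $n^{3/2}$, and the joint limit was found by Gorin and Xu \cite{GX}.

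Banderier, Marchal and Wallner \cite{BMW1,BMW2} considered the triangle made of $n$ steps of width $\ell$ and height $p$. By means of periodic P\'olya urns they showed that
\begin{equation}\label{BMW}
\frac{R(1,\lambda_1)}{n^{1+\delta}},\qquad\delta=\frac{p}{p+\ell},
\end{equation}
converges in law to a finite product of Beta and generalized Gamma random variables, and they extended this to other periodic boundaries. Their limit theorem concerns a single cell and relies on periodicity, so that it leaves out curved shapes and irrational slopes. They point out in \cite{BMW1} that general shapes seem very intricate, and in their conclusion they raise the problem of understanding the fluctuations at the corner and the universality of the critical exponent.

In this paper we solve this problem for all shapes, and jointly for all the cells with bounded hook length. The answer is expressed through the usual coding of the boundary. A \emph{word} is a subset $S$ of $\Z'=\Z+1/2$. Its elements are called particles and the other sites are called holes. Words form a compact space for the pointwise convergence of indicator functions. For $x\in\Z$ we set
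$$A_x=\{\text{particles }a>x\},\qquad B_x=\{\text{holes }b<x\},\qquad d_x=\min(|A_x|,|B_x|),$$
and we introduce
$$D(S)=\{(x,k)\in\Z^2:\,1\le k\le d_x\},\qquad H(S)=\sum_{u\in A_0\cup B_0}\frac1{|u|}\;\in\;[0,\infty].$$
The boundary of $\lambda$ seen from the diagonal $\{j-i=m\}$ is the word
$$S(\lambda,m)\;=\;\{\lambda_i-i+1/2-m,\ i\ge1\}.$$
The words of this form are those for which $A_0\cup B_0$ is finite, and we call them \emph{finite words}. Rows correspond to particles, columns to holes, and the cells of $\lambda$ to the pairs made of a particle $a$ and a hole $b<a$, with hook length $a-b$. The diagonal $\{j-i=m+x\}$ has $d_x$ cells, which we denote by $c_{x,1},c_{x,2},\dots$ starting from the rim. One has $c_{x,1}=(|A_x|,|B_x|)$, and $c_{x,k}$ corresponds to the $k$-th smallest element of $A_x$ and the $k$-th largest element of $B_x$. Our scale is
$$\kappa(\lambda,m)\;=\;(N+1)\,e^{-H(S(\lambda,m))}.$$
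If the diagonal $m$ ends at a corner, then $H$ is the sum of $1/(h-1/2)$ over the hook lengths $h$ in the row of this corner, plus the same sum over its column.

With $P(z)=(1-z)e^z$, we attach to an arbitrary word the meromorphic functions $\Phi_x$, $x\in\Z$, given by
$$\Phi_0(z)=\frac{\prod_{b\in B_0}P(z/b)}{\prod_{a\in A_0}P(z/a)},\qquad\Phi_{x+1}(z)=(z-x-1/2)\,\Phi_x(z).$$
The poles of $\Phi_x$ are the points of $A_x$, its zeros are the points of $B_x$, and all are simple.

\begin{definition}
Let $x,y\in\Z$, let $\rho>\max(|x|,|y|)$ be an integer, and set $\Sigma=\{|z|>\rho,\ |\arg z|<\pi/4\}$. Let $\Omega^+$ be the union of $\Sigma$ and of the discs of radius $1/4$ centered at the points of $A_y\cap(-\rho,\rho)$. Let $\Omega^-$ be the union of $-\Sigma$ and of the discs of radius $1/4$ centered at the points of $B_x\cap(-\rho,\rho)$. The kernel of the word $S$ is given for $s,t>-H(S)$ by
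\begin{equation}\label{K}
K_S(x,s;y,t)=L(x,s;y,t)+\frac1{(2\pi{\rm i})^2}\int_{\partial\Omega^-}\!\int_{\partial\Omega^+}\frac{\Phi_y(z)}{\Phi_x(w)}\,\frac{e^{ws-zt}}{w-z}\,dz\,dw,
\end{equation}
where the boundaries are positively oriented and, with $u,u'$ running over $\Z'$,
$$L(x,s;y,t)=\sum_{y<u<x}\big(\one_{\{u\in S\}}-\one_{\{s>t\}}\big)\,e^{u(s-t)}\prod_{\substack{y<u'<x\\u'\ne u}}\frac1{u-u'}\cdot$$
\end{definition}

We will see in Section 2.3 that the integral converges absolutely. By Cauchy's theorem, it does not depend on $\rho$. Our main result reads as follows.

\begin{theorem}
Let $S$ be a word such that $D(S)\neq\emptyset$.

\smallskip
{\em (a)} There is a determinantal point process on $\Z\times(-H(S),\infty)$ with kernel $K_S$, and its law determines $S$. Almost surely it has exactly $d_x$ points on each line $x$, which can be listed as $t_{x,1}>t_{x,2}>\cdots$. The random variables
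$$\W^S_{x,k}\;=\;e^{-t_{x,k}},\qquad(x,k)\in D(S),$$
have log-concave densities.

\smallskip
{\em (b)} Let $\lambda^n$ be any diagrams and $m_n$ any integers such that $S(\lambda^n,m_n)\to S$ and $\kappa_n=\kappa(\lambda^n,m_n)\to\infty$. Then
$$\left\{\frac{R(c_{x,k})}{\kappa_n},\ (x,k)\in D(S)\right\}\;\tod\;\left\{\W^S_{x,k},\ (x,k)\in D(S)\right\}$$
in the sense of finite-dimensional distributions, with convergence of all moments of positive order.

\smallskip
{\em (c)} Suppose that, for the same diagrams $\lambda^n$, each of the sequences $m^1_n,\dots,m^q_n$ fulfils the assumptions of {\em (b)} with its own limiting word, and that $|m^i_n-m^j_n|\to\infty$ for $i\ne j$. Then the $q$ convergences hold jointly, with independent limits.
\end{theorem}

Nothing is assumed on the macroscopic shape of $\lambda^n$. If $c_n\in\lambda^n$ is any sequence of cells with bounded hook lengths and $m_n$ is the diagonal of $c_n$, then by compactness $S(\lambda^n,m_n)$ converges along a subsequence, and $c_n$ survives in $D(S)$. The Theorem therefore gives all the possible limit laws near a corner, the case of a bounded $\kappa_n$ being a discrete variant which is treated in Section 4.1. Rim cells with large hook length are of a different nature, since $R(c)$ is then concentrated around its mean - see Section 4.2.

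Our first consequence is the universality of the critical exponent. The profile of $\lambda$ is the function $\psi_\lambda(m)=|m|+2\,|\{(i,j)\in\lambda:\,j-i=m\}|$ on $\Z$. Let $f$ be a $1$-Lipschitz function such that $f(u)=|u|$ for large $|u|$, but not for all $u$. We say that $(\lambda^n)$ has shape $f$ if $\lambda^n$ has $O(n)$ rows and columns and $\psi_{\lambda^n}(m)=nf(m/n)+O(1)$ uniformly in $m$.

\begin{corollary}\label{exponent}
Assume that $(\lambda^n)$ has shape $f$ and that $f$ has one-sided derivatives at $u$. Let $c_n\in\lambda^n$ have bounded hook length and lie on a diagonal $nu+O(1)$. Then
$$\E[R(c_n)]=n^{\gamma+o(1)}\qquad\text{with}\qquad\gamma=1+\frac{f'_+(u)-f'_-(u)}2\cdot$$
If $f'$ is H\"older continuous on each side of $u$, then $\E[R(c_n)]\asymp n^\gamma$. If $\gamma>0$, every limit in law of $R(c_n)/\E[R(c_n)]$ along a subsequence has a density.
\end{corollary}

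Thus the exponent is $1$ at every smooth point of every shape, and the exponent $1+\delta$ of (\ref{BMW}) holds for every shape which meets the axis at the same angle as the triangle. The limit law, on the contrary, remembers the whole microscopic boundary. This is most visible at the end of the first row. Let $\B_{a,b}$ denote a Beta random variable with parameters $a,b$. For a set $\HH$ of positive integers, consider the product of independent factors
$$\X_\HH\;=\;\prod_{h\in\HH}\Big(1+\frac1h\Big)\B_{h,1},$$
which converges almost surely - see Section 3.2.

\begin{corollary}\label{row}
Let $\lambda^n$ be any diagrams, $\HH_n$ the set of hook lengths in the first row, and $R_n=R(1,\lambda^n_1)$. One has
$$\E[R_n]=(|\lambda^n|+1)\prod_{h\in\HH_n}\frac h{h+1}\cdot$$
If $\E[R_n]\to\infty$, then $R_n/\E[R_n]$ converges in law if and only if $\HH_n$ converges pointwise to some set $\HH$, and the limit is then $\X_\HH$.
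\end{corollary}

We finally come to triangles of arbitrary slope $\theta>0$. Fix positive integers $g_0\le g_1\le\cdots$ such that $g_j=\theta j+O(1)$, and let $\Delta_n$ be the diagram with column heights $g_{n-1},\dots,g_0$. Set
$$\delta=\frac\theta{1+\theta},\qquad h_j=j+g_j,\qquad\HH=\{h_j,\ j\ge0\}.$$
Following \cite{Ja}, a positive random variable has moments of Gamma type if its Mellin transform is $C_1C_2^s$ times a finite product of factors $\Gamma(\alpha_is+\beta_i)^{\pm1}$ with real parameters. This class contains all finite products of powers of independent Beta and Gamma random variables.

\begin{corollary}\label{triangle}
{\em (a)} For the diagrams $\Delta_n$ one has
$$\frac{R(1,n)}{n^{1+\delta}}\;\tod\;C\,\X_\HH,\qquad C=\frac\theta2\,\lim_{n\to\infty}n^{1-\delta}\prod_{j<n}\frac{h_j}{h_j+1}\;\in\;(0,\infty).$$
The limit has moments of Gamma type if and only if $\HH$ is eventually periodic. This never happens when $\theta$ is irrational.

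\smallskip
{\em (b)} Let $(i_n,j_n)$ be corners of $\Delta_n$ such that $S(\Delta_n,j_n-i_n)\to S$. Then Part {\em (b)} of the Theorem applies, and for some $C_S\in(0,\infty)$,
$$\kappa_n\;\sim\;C_S\,\frac{n^2}{i_n^{\,\delta}\,j_n^{\,1-\delta}}\cdot$$
\end{corollary}

Part (b) covers the whole hypotenuse, and interpolates between the orders $n^{1+\delta}$, $n$ and $n^{2-\delta}$. For the staircase it gives back the semicircular scaling of \cite{ADHV,GR}.

The proof of the Theorem starts from the determinantal structure of continuous tableaux discovered in \cite{GR}. We also use Pak's piecewise linear form of the RSK correspondence \cite{Pa}, which links our problem to exponential last passage percolation with inhomogeneous rates. For the latter model double integral kernels are found in \cite{BP,Jo}, and limiting kernels built on Weierstrass products appear in Johansson's work \cite{Jo} on regularly growing rates. Two observations allow us to dispense with any regularity. On the rays of argument $\pm\pi/4$ each factor of $\Phi_0$ has modulus at most one, which gives a domination that is uniform in the shape. Log-concavity then shows that no entry is lost in the limit.

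\section{Proof of the Theorem}

\subsection{Preliminaries on exponential tableaux}

Let $\{\tau(c),\,c\in\lambda\}$ be independent standard exponential random variables, conditioned to increase along rows and columns. Their ranks form a uniform standard tableau, which we take to be $T$, and $T$ is independent of their order statistics. Set $V(c)=e^{-\tau(c)}$. Given $T$, the variable $V(c)$ is the $R(c)$-th smallest of $N$ independent uniform variables. The formulas for the mean and the variance of a Beta law give
\begin{equation}\label{depois}
\E[(N+1)V(c)\,|\,T]=R(c),\qquad\E\big[((N+1)V(c)-R(c))^2\big]\le\E[R(c)].
\end{equation}
The vector $\tau$ has a density proportional to $e^{-\sum\tau(c)}$ on a convex cone, and the vector $V$ is uniform on a convex polytope. By Pr\'ekopa's theorem, both $\tau(c)$ and $V(c)$ have log-concave densities. We will use this through the following standard fact.

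\begin{lemma}
Let $Y_n$ have log-concave densities, and assume that $\liminf\PP[Y_n\in I]>0$ for a bounded interval $I$. Then $(Y_n)$ is bounded in every $L^p$, $p<\infty$, and each of its limit laws is a point mass or has a log-concave density.
\end{lemma}

\begin{proof}
The maxima $M_n$ of the densities are bounded away from zero. For log-concave densities one has ${\rm Var}[Y_n]\le M_n^{-2}$, and the standardized variables have uniformly exponential tails - see Section 5 in \cite{LV}. By Chebyshev's inequality the means are bounded, whence the first assertion. The second one is Borell's description of log-concave measures, a class which is closed under weak limits \cite{Bo}.
\end{proof}

We next recall the RSK correspondence in the form given in \cite{Pa}. It is a piecewise linear and volume preserving bijection $w\mapsto\tau$ from $[0,\infty)^\lambda$ onto the cone of non-negative arrays which are non-decreasing along rows and columns. If $c_{x,1}=(p,q)$ and $k\le d_x$, then
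\begin{equation}\label{Greene}
\tau(c_{x,1})+\cdots+\tau(c_{x,k})\;=\;\max\sum_{c\in\pi_1\cup\dots\cup\pi_k}w(c),
\end{equation}
where the maximum is over disjoint lattice paths with steps $(1,0)$ and $(0,1)$, the path $\pi_i$ going from $(1,i)$ to $(p,q-k+i)$. See Theorem 24 in \cite{Ho} for (\ref{Greene}) with integer entries; the real case follows by homogeneity and continuity.

For $k=d_x$ the paths fill the rectangle with corners $(1,1)$ and $(p,q)$, whose cells are the pairs $(a,b)$ with $b<x<a$. A cell $c$ belongs to $a-b=h(c)$ such rectangles, so that $\sum\tau(c)=\sum h(c)w(c)$. Hence the exponential tableau is the image of the array
\begin{equation}\label{weights}
w(c)\;=\;\xi(c)/h(c),
\end{equation}
where the $\xi(c)$ are independent standard exponential random variables.

\subsection{The case of a finite word}

The next proposition is a reformulation of Theorem 1.5 in \cite{GR}. Since the relative position of the contours matters when $x>y$, we derive the form that we need, by an argument of the Eynard-Mehta type.

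\begin{proposition}\label{finite}
Let $S=S(\lambda,m)$ and $H=H(S)$. The points $(x,\tau(c_{x,k})-H)$, $(x,k)\in D(S)$, form a determinantal process on $\Z\times(-H,\infty)$ with kernel $K_S$.
\end{proposition}

\begin{proof}
Set $F_x(z)=\prod_{b\in B_x}(z-b)/\prod_{a\in A_x}(z-a)$. We first show that the points $(x,\tau(c_{x,k}))$ are determinantal with kernel
\begin{equation}\label{Kfin}
L(x,s;y,t)+\sum_{a\in A_y}\sum_{b\in B_x}\Res_a(F_y)\,\Res_b(1/F_x)\,\frac{e^{bs-at}}{b-a}\cdot
\end{equation}
Let $M$ be an integer so large that $I=\Z'\cap(-M,M)$ contains $A_0\cup B_0$ and that $|x|<M$ for all the lines under consideration. Set $d=|S\cap I|$. Let the diagram grow by adding each cell $c$ at time $\tau(c)$. Then $d$ particles start from the $d$ leftmost sites of $I$, never collide, and end on $S\cap I$. At time $\tau(c_{x,k})$ one of them jumps from $x-1/2$ to $x+1/2$. If all jumps occur before time $\sigma$, the weight $e^{-\sum\tau(c)}$ is, up to a factor depending only on $\sigma$, the exponential of the integral over $[0,\sigma]$ of the sum of the positions.

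The polynomials $p_x(z)=\prod_{u\in I,\,u<x}(z-u)$, $-M\le x<M$, form a basis of the functions on $I$, and $p_M$ vanishes on $I$. We let $p_x$ represent the site $x+1/2$. One has
\begin{equation}\label{Newton}
z\,p_x=(x+1/2)\,p_x+p_{x+1},
\end{equation}
and the coordinate of a function $g$ on $p_{x-1}$ is the divided difference
\begin{equation}\label{divided}
\sum_{u\in I,\,u<x}\frac{g(u)}{p_x'(u)}\cdot
\end{equation}
Expanding in the off-diagonal part of (\ref{Newton}), we see that the $d$-th exterior power of the multiplication by $e^{\sigma z}$ integrates the above weight over non-colliding trajectories. No sign appears, since the particles keep their order. Let $J_x$ be the rank one operator which sends $p_{x-1}$ to $p_x$ and the other basis vectors to zero. Conditionally on $\max\tau<\sigma$, the correlation function at $(x_1,t_1),\dots,(x_k,t_k)$, with $t_1<\dots<t_k<\sigma$, is therefore the coefficient of $\eps_1\cdots\eps_k$ in $Q(\eps)/Q(0)$. Here $Q(\eps)$ is the minor of $e^{\sigma z}U_\eps$ on the first $d$ columns and the rows indexed by $S\cap I$, and
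$$U_\eps=(1+\eps_ke^{-t_kz}J_{x_k}e^{t_kz})\cdots(1+\eps_1e^{-t_1z}J_{x_1}e^{t_1z}).$$

By (\ref{divided}), the coordinate of $e^{\sigma(z-a)}g$ at the site $a$ tends as $\sigma\to\infty$ to $g(a)/p'_{a+1/2}(a)$. Hence $Q(\eps)/Q(0)$ tends to the determinant of $\Pi U_\eps$ on the polynomials of degree less than $d$, where $\Pi$ is the Lagrange interpolation at the nodes $S\cap I$. The $i$-th factor of $U_\eps$ is $g\mapsto g+\eps_i\ell_i(g)f_i$, with
$$f_i=e^{-t_iz}p_{x_i},\qquad\ell_i(g)=\sum_{u\in I,\,u<x_i}\frac{e^{t_iu}g(u)}{p_{x_i}'(u)}\cdot$$
Introduce the $k\times k$ matrices $\eps={\rm diag}(\eps_i)$, $G_{ij}=\ell_i(\Pi f_j)$ and $Z_{ij}=\one_{\{i>j\}}\ell_i(f_j)$. Multiplying out gives $U_\eps g=g+\sum_{i,j}[(1-\eps Z)^{-1}\eps]_{ij}\,\ell_j(g)f_i$. Since $\det(1-\eps Z)=1$, we get
$$\det(\Pi U_\eps)=\det\big(1+(1-\eps Z)^{-1}\eps G\big)=\det\big(1+\eps(G-Z)\big),$$
so that the unconditioned correlation function is $\det(G-Z)$.

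With $q(z)=\prod_{a\in S\cap I}(z-a)$ one has $F_x=p_x/q$. For $g=e^{-tz}p_y$, the polynomial $\Pi g$ agrees with $g$ at the particles, and at a hole $b$ it equals
$$q(b)\sum_{a\in A_y}\Res_a(F_y)\,\frac{e^{-at}}{b-a}\cdot$$
As $q(b)/p'_x(b)=\Res_b(1/F_x)$, the holes contribute to $G$ the double sum in (\ref{Kfin}). As $p_y$ vanishes to the left of $y$, the contribution of the particles to $G$ and the matrix $-Z$ add up to $L$. This proves (\ref{Kfin}).

Finally, $\Phi_x(z)=C\,F_x(z)e^{-Hz}$ with a constant $C\neq0$ independent of $x$. For $s,t>-H$ the integrand of (\ref{K}) decays exponentially in the two sectors. By the residue theorem, $K_S(x,s;y,t)$ is the value of (\ref{Kfin}) at $(x,s+H;y,t+H)$.
\end{proof}

\subsection{Convergence of the kernels}

We now fix an arbitrary word $S$ with $D(S)\ne\emptyset$, and any sequence of finite words $S_n\to S$. We write $H=H(S)$, $K=K_S$, and $\Phi^n_x$, $K_n$ for the objects attached to $S_n$. The points given by Proposition \ref{finite} are denoted by $(x,t^n_{x,k})$.

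\begin{proposition}\label{kernels}
The integral in {\em (\ref{K})} converges absolutely, and $K_n(x,s;y,t)\to K(x,s;y,t)$ locally uniformly in $s,t>-H$. For every $x\in\Z$ and $t_0>-H$ there is a constant $C$ such that, for all large $n$,
\begin{equation}\label{tail}
K_n(x,t;x,t)\le C\,e^{-t/2},\qquad t\ge t_0.
\end{equation}
\end{proposition}

\begin{proof}
For real $v$, consider
$$\varphi(v)=|P(v(1\pm{\rm i}))|^2=(1-2v+2v^2)\,e^{2v}.$$
One has $\varphi(0)=1$, $\varphi'(v)=4v^2e^{2v}\ge0$ and $\varphi(v)\ge e^{2v}/2$. If $z=v(1\pm{\rm i})$ with $v>0$, it follows that
$$|P(z/b)|\le1\le|P(z/a)|\qquad\text{for all }b<0<a.$$
Hence every factor of $\Phi_0(z)$, and every factor of $1/\Phi_0(-z)$, has modulus at most one, whatever the word.

Let $H_r$ be the sum defining $H$ restricted to $|u|<r$, and choose an integer $r$ such that $t_0+H_r>0$. For large $n$ the words $S_n$ and $S$ agree on $(-r,r)$. Keeping only the factors with $|a|,|b|<r$, we obtain
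\begin{equation}\label{dom}
|\Phi^n_0(z)|+\frac1{|\Phi^n_0(-z)|}\;\le\;C_r\,(1+v)^r\,e^{-H_rv},\qquad z=v(1\pm{\rm i}),
\end{equation}
and the same bound holds for $\Phi_0$.

Fix $x,y$ and $\rho$. For large $n$, the term $L$ and the contours are the same for $S_n$ and for $S$. The contours avoid $\Z'$, and $|w-z|\ge1/4$ on them. The quotient $\Phi_x/\Phi_0$ is a rational function which does not depend on the word. Since $\log P(z/u)=O(u^{-2})$ for bounded $z$ and large $|u|$, one has $\Phi_0^n\to\Phi_0$ locally uniformly outside $\Z'$. On the unbounded parts of the contours, (\ref{dom}) bounds $|\Phi^n_y(z)e^{-zt}|$ and $|e^{ws}/\Phi^n_x(w)|$ by a fixed polynomial in $v$ times $e^{-(t_0+H_r)v}$, for all $s,t\ge t_0$. The first two assertions follow by dominated convergence.

If $x=y$ and $\rho\ge2|x|+2$, then ${\rm Re}\,z\ge x+1/4$ and ${\rm Re}\,w\le x-1/4$ on the contours. Hence $|e^{(w-z)(t-t_0)}|\le e^{-(t-t_0)/2}$, which gives (\ref{tail}).
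\end{proof}

By Proposition \ref{kernels} and Hadamard's inequality, the Fredholm series giving the Laplace functionals converge for compactly supported test functions. The point processes attached to $S_n$, restricted to $\Z\times(-H,\infty)$, therefore converge in law for the vague topology to a determinantal process with kernel $K$. This process is simple, has no fixed atoms, and depends only on $S$.

Let $\mathcal N_x(t)$ be the number of its points on the line $x$ which lie above $t$, and define $\mathcal N^n_x(t)$ likewise. By (\ref{tail}), $\mathcal N_x(t)$ is integrable and
\begin{equation}\label{counts}
\{\mathcal N^n_x(t),\ x\in\Z,\ t>-H\}\;\tod\;\{\mathcal N_x(t),\ x\in\Z,\ t>-H\}
\end{equation}
in the sense of finite-dimensional distributions.

\subsection{Proof of Parts (a) and (b)}

Fix $(x,k)\in D(S)$. The main point is that $t^n_{x,k}$ does not leave the interval $(-H,\infty)$ from below. The function
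$$\chi(t)=\PP[\mathcal N_x(t)\ge k],\qquad t>-H,$$
is continuous and non-increasing, and it vanishes at infinity. We must show that $\chi(t)\to1$ as $t\downarrow-H$.

We first check that $\chi$ is not identically zero. Set $\alpha_a=\Res_a\Phi_x$ and $\beta_b=\Res_b(1/\Phi_x)$, which are non-zero for $a\in A_x$ and $b\in B_x$. Take $y=x$ and $\rho\ge2|x|+2$ in (\ref{K}). When $z\in\partial\Sigma$ or $-w\in\partial\Sigma$, one has ${\rm Re}(z-w)\ge\rho/\sqrt2-|x|$. Hence, for fixed $s,t>-H$ and as $v\to\infty$,
\begin{equation}\label{expansion}
K(x,s+v;x,t+v)=\sum_{a,b}\frac{\alpha_a\beta_b}{b-a}\,e^{bs-at}\,e^{-(a-b)v}+O\big(e^{-(\rho/\sqrt2-|x|)v}\big),
\end{equation}
where the sum is over the $a\in A_x$ and $b\in B_x$ lying in $(-\rho,\rho)$. Let $a_1,\dots,a_k$ be the $k$ smallest elements of $A_x$, let $b_1,\dots,b_k$ be the $k$ largest elements of $B_x$, and set $\mu=\sum(a_i-b_i)$. Choose $\rho$ such that these points lie in $(-\rho,\rho)$ and $\rho/\sqrt2-|x|>\mu$. Any other choice of $k$ particles and $k$ holes gives a larger sum than $\mu$. By the Cauchy-Binet formula,
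$$e^{\mu v}\det[K(x,s_i+v;x,s_j+v)]\;\to\;\det\Big[\frac1{b_i-a_j}\Big]\det[e^{b_is_j}]\det[e^{-a_is_j}]\prod_{i=1}^k\alpha_{a_i}\beta_{b_i}.$$
For distinct $s_1,\dots,s_k$, the right-hand side involves a Cauchy determinant and two generalized Vandermonde determinants, and it is non-zero. The $k$-th correlation function on the line $x$, which is continuous, is thus not identically zero, and neither is $\chi$.

Since $\chi$ depends only on $S$, we may choose the approximating sequence. Take
\begin{equation}\label{trunc}
S_n=\big(S\cap(-n,n)\big)\cup\big(\Z'\cap(-\infty,-n)\big).
\end{equation}
These words are finite and satisfy $H(S_n)\le H$, so that $t^n_{x,k}>-H$ almost surely. By (\ref{counts}), $\PP[t^n_{x,k}>t]\to\chi(t)$ for every $t>-H$. Since $\chi$ is not constant, the Lemma applies to $t^n_{x,k}$. A limit law of this sequence is a probability measure on the real line, which gives no mass to $(-\infty,-H)$ and has tail $\chi$ on $(-H,\infty)$. It is not a point mass, because $\chi$ is continuous and not identically zero. It therefore has a density, and $\chi(t)\to1$ as $t\downarrow-H$.

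We have shown that the limiting process has at least $d_x$ points on the line $x$. It has no more, since this is true for the words (\ref{trunc}). The variables $t_{x,k}$ are hence well defined, and they have no atoms.

We return to an arbitrary sequence $S_n\to S$. Since $\{t^n_{x,k}>t\}=\{\mathcal N^n_x(t)\ge k\}$ and $t_{x,k}>-H$ almost surely, (\ref{counts}) gives the joint convergence of the $t^n_{x,k}$. In other words,
\begin{equation}\label{cont}
\big\{e^{H(S_n)}V(c_{x,k}),\ (x,k)\in D(S)\big\}\;\tod\;\big\{\W^S_{x,k},\ (x,k)\in D(S)\big\},
\end{equation}
with no assumption on $\kappa_n$. By the Lemma, each variable on the left-hand side is bounded in every $L^p$, and $\W^S_{x,k}$ has a log-concave density. By (\ref{depois}) and Jensen's inequality, $R(c_{x,k})/\kappa_n$ is also bounded in every $L^p$, and
\begin{equation}\label{mean}
\frac{\E[R(c_{x,k})]}{\kappa_n}\;\to\;\E[\W^S_{x,k}]\;\in\;(0,\infty).
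\end{equation}
Moreover,
$$\E\left[\Big(\frac{R(c_{x,k})}{\kappa_n}-e^{H(S_n)}V(c_{x,k})\Big)^2\right]\le\frac{\E[R(c_{x,k})]}{\kappa_n^2},$$
which tends to zero when $\kappa_n\to\infty$. This proves Part (b).

It remains to recover $S$ from the law of the process. This law determines the set $\{x:\,d_x\ge1\}$, which is a non-empty interval of $\Z$. For $x$ in this interval it determines $l_x=\min A_x-\max B_x$, because by (\ref{expansion}) the intensity on the line $x$ is equivalent at infinity to a positive multiple of $e^{-l_xt}$. If $x$ and $x+1$ both belong to the interval, then $x+1/2$ is a particle if and only if $l_{x+1}>l_x$. If the interval has a largest element $x$, then $A_x=\{x+1/2\}$, and if it has a smallest element $x$, then $B_x=\{x-1/2\}$. Every site is thus determined, and Part (a) is proved. \qed

\subsection{Proof of Part (c)}

We realize $\tau$ through (\ref{weights}), and denote by $Y_{x,k}$ the quantity (\ref{Greene}). It is a Lipschitz function of the variables $\xi(c)$. Its partial derivative with respect to $\xi(c)$ is almost surely $1/h(c)$ if $c$ lies on one of the optimal paths, and zero otherwise. For an integer $r\ge1$, set
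$$Y^r_{x,k}=\E\big[Y_{x,k}\,\big|\,\xi(c),\ h(c)\le r\big].$$
A product of standard exponential laws satisfies the Poincar\'e inequality ${\rm Var}[F]\le4\,\E[|\nabla F|^2]$ - see \cite{BL}. We apply it to the variables with $h(c)>r$. Since hook lengths decrease strictly along each of the $k$ paths, we obtain
\begin{equation}\label{Poincare}
\E\big[(Y_{x,k}-Y^r_{x,k})^2\big]\;\le\;4k\sum_{h>r}\frac1{h^2}\;\le\;\frac{4k}r
\end{equation}
for every diagram. Besides, $Y^r_{x,k}$ depends only on the cells $(a,b)$ with $b<x<a$ and $a-b\le r$. For two diagonals at distance at least $r$, these sets of cells are disjoint.

Choose $r_n\to\infty$ with $r_n=o(|m^i_n-m^j_n|)$ for all $i\ne j$, and select finitely many indices $(x,k)$ around each $m^i_n$. Recall that $\tau(c_{x,k})=Y_{x,k}-Y_{x,k-1}$, with $Y_{x,0}=0$. By (\ref{Poincare}), the $q$ corresponding vectors of entries of $\tau$ differ from $q$ independent vectors by terms which tend to zero in $L^2$. The $q$ convergences (\ref{cont}) therefore hold jointly with independent limits, and we pass from $V$ to $R$ as above. \qed

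\section{Proof of the Corollaries}

\subsection{Proof of Corollary \ref{exponent}}

Let $m=m_n$ be the diagonal of $c_n$, and set $S_n=S(\lambda^n,m_n)$. The cell $c_n$ corresponds to a pair $b<0<a$ with $a-b$ bounded. Every subsequence hence has a further subsequence along which $S_n$ converges to a word $S$ and $c_n=c_{0,k}$ for a fixed $(0,k)\in D(S)$. By (\ref{mean}) we get $\E[R(c_n)]\asymp\kappa_n$. If $\kappa_n\to\infty$, the Theorem shows that the limit laws of $R(c_n)/\E[R(c_n)]$ have densities. Since $|\lambda^n|\asymp n^2$, it only remains to estimate $H(S_n)$.

For an integer $r\ge1$, let $\nu(r)$ be the number of points of $A_0\cup B_0$ in $(-r,r)$, for the word $S_n$. The profile $\psi=\psi_{\lambda^n}$ goes down by one across a particle and up by one across a hole. Therefore
$$\nu(r)=r-\frac{\psi(m+r)+\psi(m-r)-2\psi(m)}2=\big(2-\gamma+\eta(r/n)\big)\,r+O(1),$$
where
$$\eta(v)=\frac{f'_+(u)-f'_-(u)}2-\frac{f(u+v)+f(u-v)-2f(u)}{2v}$$
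is bounded and tends to zero as $v\downarrow0$. One also has $\nu(r)=O(n)$ uniformly in $r$. A summation by parts gives
$$H(S_n)=\sum_{r\ge1}\frac{\nu(r)}{r^2-1/4}=(2-\gamma)\log n+\sum_{r\le n}\frac{\eta(r/n)}r+O(1).$$
The last sum is $o(\log n)$. Under the H\"older assumption one has $\eta(v)=O(v^\eps)$ for some $\eps>0$, and the sum is bounded. \qed

\subsection{Proof of Corollary \ref{row}}

For the cell $c=(1,\lambda^n_1)$ there is a single path in (\ref{Greene}), namely the first row. Since $e^{-\xi/h}\eqd\B_{h,1}$ for a standard exponential variable $\xi$, we get from (\ref{weights})
\begin{equation}\label{betas}
V(c)\;\eqd\;\prod_{h\in\HH_n}\B_{h,1}.
\end{equation}
With (\ref{depois}), this gives the formula for $\E[R_n]$. It also shows that $R_n/\E[R_n]$ lies within distance $\E[R_n]^{-1/2}$, in $L^2$, of a copy of $\X_{\HH_n}$.

The unit mean normalization of $\X_\HH$ and the martingale argument for its convergence are those used in \cite{LS} for Beta products along arithmetic progressions. With independent standard exponential variables $\xi_h$, write
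$$\log\X_\HH=\sum_{h\in\HH}\frac{1-\xi_h}h+\sum_{h\in\HH}\Big(\log\Big(1+\frac1h\Big)-\frac1h\Big).$$
The first series is a martingale bounded in $L^2$, and the second one converges absolutely. Hence the product converges almost surely, and $\HH\mapsto\log\X_\HH$ is continuous in $L^2$. For ${\rm Re}\,s>-1$ one has
\begin{equation}\label{Mellin}
\E[\X_\HH^s]=\prod_{h\in\HH}\Big(1+\frac1h\Big)^s\frac h{h+s}\cdot
\end{equation}
Indeed, the factors are $1+O(h^{-2})$ locally uniformly in $s\in\mathbb C$, which gives both the convergence of the product and the required uniform integrability. The right-hand side is meromorphic, and its set of poles is $-\HH$. The map sending $\HH$ to the law of $\X_\HH$ is thus continuous and injective on a compact space. It is a homeomorphism onto its image, which is closed, and the result follows. \qed

\begin{remark}
(a) The identity (\ref{betas}) is a continuous counterpart of the correspondence in \cite{BMW1,BMW2} between the last entry of the first row and a label in a random increasing tree having the same hook lengths along one branch.

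\smallskip
(b) For the triangles of (\ref{BMW}), the set $\HH$ consists of blocks of $\ell$ consecutive integers starting at $p+k(p+\ell)$, $k\ge0$. Each block contributes a multiple of $\B_{p+k(p+\ell),\ell}$, so that $\X_\HH$ is the product denoted by $\mathbf T(p,p+\ell,\ell)$ in \cite{LS}. For $p=2$ and $\ell=1$, the Mellin transform (\ref{Mellin}) is a scale factor times $\Gamma((2+s)/3)/\Gamma(2/3)$, in agreement with \cite{BMW2}.

\smallskip
(c) When $\HH$ is the set of all positive integers, (\ref{Mellin}) is Euler's product for $\Gamma(1+s)$. Hence the independent product $\X_\HH\times\X_{\HH^c}$ is standard exponential for every $\HH$. See \cite{BMW2} for factorizations of this kind in the periodic case.
\end{remark}

\subsection{Proof of Corollary \ref{triangle}}

The hook lengths in the first row of $\Delta_n$ are $h_0,\dots,h_{n-1}$, and $|\Delta_n|\sim\theta n^2/2$. Since $h_j=j/(1-\delta)+O(1)$, one has $\log(1+1/h_j)=(1-\delta)/j+O(j^{-2})$. The constant $C$ is hence well defined, and the convergence in Part (a) follows from Corollary \ref{row}.

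If $\HH$ is eventually periodic, it is the disjoint union of a finite set and of finitely many arithmetic progressions. In (\ref{Mellin}), up to a scale factor, a single point $h$ contributes $h\,\Gamma(h+s)/\Gamma(h+s+1)$ and a progression $\{\alpha+k\beta,\ k\ge0\}$ contributes $\Gamma((\alpha+s)/\beta)/\Gamma(\alpha/\beta)$. The moments are then of Gamma type.

Conversely, for real $\alpha,\beta$ the set of integers $h$ such that $\beta-\alpha h\in\Z$ is empty, a point, or an arithmetic progression. The order of the pole of $\Gamma(\alpha s+\beta)$ at $s=-h$ is therefore an eventually periodic function of the positive integer $h$. If the moments are of Gamma type, the same is true of the order of the pole of (\ref{Mellin}), which is the indicator function of $\HH$. The density $1-\delta$ of $\HH$ is then rational, and so is $\theta$. This proves Part (a).

For Part (b), consider $S_n=S(\Delta_n,j_n-i_n)$, for which $|A_0|=i_n$ and $|B_0|=j_n$. If $a^*$ is the rightmost particle, the holes on its left are $a^*-h_0,\dots,a^*-h_{n-1}$. Any subinterval of $[a^*-h_{n-1},a^*]$ with length $r$ hence contains $(1-\delta)r+O(1)$ holes and $\delta r+O(1)$ particles. Listing $A_0$ and $B_0$ by increasing modulus, we deduce that
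$$a_k=\frac k\delta+O(1),\quad k\le i_n,\qquad\qquad|b_k|=\frac k{1-\delta}+O(1),\quad k\le j_n,$$
uniformly in $n$. Since $S_n$ converges, each of the sequences $i_n$ and $j_n$ is either eventually constant or tends to infinity, and each $a_k$ or $b_k$ is eventually constant. By dominated convergence,
$$\sum_{k\le i_n}\Big(\frac1{a_k}-\frac\delta k\Big)+\sum_{k\le j_n}\Big(\frac1{|b_k|}-\frac{1-\delta}k\Big)$$
has a finite limit, and so does $H(S_n)-\delta\log i_n-(1-\delta)\log j_n$. This gives the equivalent of $\kappa_n$, which tends to infinity because $i_n,j_n=O(n)$. \qed

\begin{remark}
Take $g_j=\lfloor\theta j\rfloor+1$ with $\theta$ irrational. The limiting words obtained when $i_n,j_n\to\infty$ are the Sturmian words of density $\delta$ having a hole at $-1/2$ and a particle at $1/2$. By Part (a) of the Theorem, a single sequence of triangles thus produces uncountably many distinct limiting processes along its hypotenuse. A periodic boundary produces finitely many.
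\end{remark}

\section{Further remarks}

We close with the two regimes which lie on either side of Part (b) of the Theorem.

\subsection{Bounded scales}

Assume that $S(\lambda^n,m_n)\to S$ with $D(S)\neq\emptyset$, that $|\lambda^n|\to\infty$, and that $\kappa_n\to\kappa<\infty$. This happens for instance at the corner of a large rectangle. Since $R\ge1$, (\ref{mean}) shows that $\kappa>0$, and it also shows that the integers $R(c_{x,k})$ are tight. Let $\G_1<\G_2<\cdots$ be the points of a standard Poisson process, which is the limit of the uniform order statistics multiplied by $N+1$. By (\ref{cont}), any limit in law $\{R_{x,k}\}$ of these integers, taken independent of the Poisson process, satisfies
$$\{\G_{R_{x,k}},\ (x,k)\in D(S)\}\;\eqd\;\{\kappa\,\W^S_{x,k},\ (x,k)\in D(S)\}.$$
This identity determines the law of $\{R_{x,k}\}$. Indeed, take finitely many of these integers, which are distinct. Their order is that of the corresponding Poisson points, and on the event where they are ordered as $R_1<\dots<R_q$ one has, with $R_0=\G_0=0$,
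$$\E\Big[\prod_{i=1}^qe^{-s_i(\G_{R_i}-\G_{R_{i-1}})}\,\Big|\,R_1,\dots,R_q\Big]=\prod_{i=1}^q(1+s_i)^{-(R_i-R_{i-1})}$$
for all $s_i\ge0$. The generating function of the increments on this event is thus determined. Hence the $R(c_{x,k})$ converge jointly in law, without any normalization.

\subsection{Large hook lengths}

Let $c$ be a rim cell. All the cells on a path from $(1,1)$ to $c$ have hook length at least $h(c)$, and the proof of (\ref{Poincare}) gives
$${\rm Var}[\log V(c)]\;\le\;4\sum_{h\ge h(c)}\frac1{h^2}\;\le\;\frac8{h(c)}$$
for every diagram. If $c_n$ are rim cells with $h(c_n)\to\infty$, it follows from the Lemma that $V(c_n)/\E[V(c_n)]\to1$ in $L^2$. Since $R(c_n)\ge h(c_n)$, we deduce from (\ref{depois}) that $R(c_n)/\E[R(c_n)]\to1$ as well. On the rim, fluctuations of the order of the mean can therefore only occur at the cells with bounded hook length. The smaller fluctuations at the other rim cells are not studied here. We refer to \cite{Ma} for rectangular shapes, where Gaussian and Tracy-Widom laws appear.

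\end{document}
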